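\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{numbered}{2mm}{2mm}{}{}{\bfseries}{}{ }{\thmnumber{#2}.\thmnote{ #3}}
\theoremstyle{numbered}
\newtheorem{fact}[theorem]{}

\def\ot{\otimes}
\def\wot{\,\widehat{\otimes}\,}
\def\Id{\mathrm{I}}
\def\bK{\Bbbk}
\def\oA{\overline{A}}
\def\ve{\varepsilon}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\hk}{HK}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title{Koszul Pairs and Higher Koszul Homology}
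\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jara, L\'opez Pe\~na and \c Stefan attached six complexes to an almost-Koszul pair $(A,C)$ and proved that they are simultaneously exact. We extend their criterion to an infinite family of complexes of Hochschild type, with coefficients in induced $A$-bimodules. The exactness of any one of them forces the pair to be Koszul, and so does the vanishing of any page of an associated Bockstein spectral sequence. As an application we settle two conjectures of Berger, Lambre and Solotar. Over any field, a quadratic algebra with trivial higher Koszul homology is Koszul; the converse, known in characteristic zero, fails in every positive characteristic, where we give an optimal substitute. Higher Koszul homology is not in general isomorphic to the homology of the left Koszul complex, although in characteristic zero the two agree in their minimal nonvanishing bidegrees.
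\end{abstract}

\subjclass[2020]{Primary 16S37; Secondary 16E40, 16T15}
\maketitle

\section*{Introduction}

The Koszul property, which goes back to Priddy \cite{Pr}, is usually recognized by the exactness of a small complex built from the generators and relations of a graded ring. This remains so when the ground field is replaced by a semisimple ring $R$, see \cite{BGS}, or by an arbitrary ring over which the graded ring is flat, see \cite{Po}.

Jara, L\'opez Pe\~na and \c Stefan \cite{JLS} formulated the criterion for \emph{almost-Koszul pairs} $(A,C)$, in which $A$ is a connected $R$-ring and $C$ is a compatible connected $R$-coring. They constructed six complexes, among them the one-sided complexes $\K^l_\ast=A\ot C_\ast$ and $\K^r_\ast=C_\ast\ot A$. For semisimple $R$, their main theorem \cite[Theorem 2.3]{JLS} says that the exactness of one implies the exactness of all. The pair is then called Koszul, and the Koszul rings are the first components of such pairs \cite[Theorem 2.13]{JLS}. They also attached to each $A$-bimodule $M$ a complex $\K_\ast(M)$, which computes Hochschild homology when the pair is Koszul and $R$ is separable. That complex is an application of their criterion and is not part of it.

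Berger, Lambre and Solotar \cite{BLS} studied $\K_\ast(A)$ for an arbitrary quadratic algebra $A$ over a field $\bK$. The left Koszul differential induces a differential on the homology of $\K_\ast(A)$, and the resulting homology $\hk^{hi}_\ast(A)$ is called \emph{higher Koszul homology}. They proved that it reduces to $\bK$ if $A$ is Koszul and $\operatorname{char}\bK=0$. They conjectured that this property characterizes Koszul algebras \cite[Conjecture 6.5]{BLS} and, more strongly, that $\hk^{hi}_\ast(A)$ is always isomorphic to the homology of the left Koszul complex \cite[Conjecture 6.6]{BLS}. As far as we know, both conjectures have remained open.

Our purpose is to make the complexes $\K_\ast(M)$ part of the criterion. We consider graded bimodules which, as left modules, have the form $M=A\ot X$, with $X$ a faithfully flat $R$-bimodule. The right action is arbitrary, apart from a compatibility with $C$ which is unnecessary in the locally finite case over a field and automatic for the usual coring of a quadratic ring over a semisimple base. We call them \emph{test bimodules}. A trivial right action gives back $\K^r_\ast$. Rescaling the right action by an indeterminate $t$ deforms $\K_\ast(M)$, and each specialization $t=\lambda$ carries a Bockstein spectral sequence whose first page is the homology of the specialized complex.

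By Theorem \ref{thm:nonvanishing}, in a minimal bidegree where $\K^r_\ast$ is not exact, every page of every one of these spectral sequences is nonzero. This yields the main result, Theorem \ref{thm:main}: the pair is Koszul as soon as in each bidegree some page vanishes, for some test bimodule and some $\lambda$. The ring $R$ need not be semisimple, provided that $A$ is flat as a left $R$-module.

In the third section we take $R=\bK$ and $M=A$. The deformation is now a pencil of differentials on $A\ot C$ joining $\K^r_\ast$ to $\K^l_\ast$. The exactness of any member implies that the pair is Koszul, and for a Koszul pair all members are exact in positive weights except possibly those at roots of unity. Higher Koszul homology is the second page at $\lambda=1$. We deduce in Theorem \ref{thm:BLS} that the first conjecture is true in characteristic zero and that its ``if'' part is true over every field.

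The last section marks the limits of these statements. The ``only if'' part of the first conjecture fails in every positive characteristic, and the page which replaces the second one in Theorem \ref{thm:BLS} is the earliest possible. The second conjecture fails over every field, for an algebra with three generators (Theorem \ref{thm:counter}). Finally, neither the faithfulness of $X$ nor the assumption that $M$ is induced can be dropped.

The tools we use are classical. The comparison with the bar complex is the graded Nakayama argument familiar from \cite[Chapter 2]{PP}. The homotopy in Proposition \ref{pr:homotopy} is Connes' operator for a paracyclic module, as in \cite{GJ}; for its use with scaling automorphisms see \cite{Si}. The new step is to read the higher Koszul differential as a Bockstein operator, and to show that a failure of Koszulity produces homology which is not torsion over $\bK[t]$.

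\section{Twisted complexes of an almost-Koszul pair}

In this section we compare the complexes of a pair with Hochschild complexes, and we construct the homotopy on which our results depend.

\begin{fact}[Cyclic tensor products.]
Let $\bK$ be a commutative ring and let $R$ be a $\bK$-algebra. All bimodules are symmetric over $\bK$; the choice $\bK=\mathbb{Z}$ is allowed. We write $\ot$ for $\ot_R$. For $R$-bimodules $U$ and $V$ let $U\wot V$ be the quotient of $U\ot V$ by the span of the commutators with elements of $R$. Then $U\wot V\cong V\wot U$ and $(U\ot V)\wot W\cong U\wot(V\ot W)$ canonically.

We say that an $R$-bimodule $X$ is \emph{flat} if the functor $X\wot(-)$ is exact. It is \emph{faithfully flat} if moreover $X\wot N\neq0$ for every bimodule $N\neq 0$. For instance, $X=R\ot_\bK R$ is faithfully flat, since $X\wot N\cong N$. If $R=\bK$ is a field, every nonzero $X$ is faithfully flat. If $R=\bK^s$, with primitive idempotents $e_i$, the condition is that all the spaces $e_iXe_j$ be nonzero.
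\end{fact}

\begin{fact}[Almost-Koszul pairs.]
Let $A=\bigoplus_{n\geq0} A^n$ be a graded $\bK$-algebra with $A^0=R$, and put $\oA=\bigoplus_{n>0}A^n$. Let $C=\bigoplus_{n\geq 0}C_n$ be a connected graded $R$-coring. Thus $C_0=R$, and the components $\Delta_{p,q}:C_{p+q}\to C_p\ot C_q$ of the comultiplication are the canonical maps when $pq=0$. We write $\Delta_{p,q}(c)=\sum c_{(1,p)}\ot c_{(2,q)}$. As in \cite{JLS}, the pair $(A,C)$ is \emph{almost-Koszul} if it is equipped with a bimodule isomorphism $\theta:C_1\to A^1$ such that
\begin{equation}\label{eq:pair}
 \sum\theta(c_{(1,1)})\theta(c_{(2,1)})=0\qquad\text{for all }c\in C_2.
\end{equation}
Throughout the paper $(A,C)$ is such a pair and \emph{$A$ is flat as a left $R$-module}. The last condition is automatic if $R$ is semisimple.

For each \emph{weight} $m\geq1$ there are complexes $\K^r_n(m)=C_n\ot A^{m-n}$ and $\K^l_n(m)=A^{m-n}\ot C_n$, with differentials
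\[
 d^r(c\ot a)=\sum c_{(1,n-1)}\ot\theta(c_{(2,1)})a,\qquad
 d^l(a\ot c)=\sum a\theta(c_{(1,1)})\ot c_{(2,n-1)}.
\]
We call the pair \emph{Koszul} if $\K^r_\ast(m)$ is exact for all $m\geq 1$. For semisimple $R$ this is the notion of \cite{JLS}, by Theorem 2.3 of that paper.

A \emph{bidegree} is a couple $(n,m)$ with $n\geq0$ and $m\geq1$. We order bidegrees componentwise. The pair is \emph{Koszul below} $(n,m)$ if $\h_i(\K^r_\ast(j))=0$ for all $(i,j)<(n,m)$. If in addition $\h_n(\K^r_\ast(m))\neq0$, then $(n,m)$ is called \emph{critical}. A pair is Koszul if and only if it has no critical bidegree.
\end{fact}

\begin{fact}[The complexes $\K_\ast(M)$ and $\B_\ast(M)$.]\label{fa:KB}
Let $M=\bigoplus_{j\geq0}M^j$ be a graded $A$-bimodule. Following \cite[\S3.2]{JLS}, we set $\K_n(M)=M\wot C_n$, with differential $d'+(-1)^nd''$, where
\[
 d'(u\wot c)=\sum u\theta(c_{(1,1)})\wot c_{(2,n-1)},\qquad
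 d''(u\wot c)=\sum\theta(c_{(2,1)})u\wot c_{(1,n-1)}.
\]
The normalized Hochschild complex relative to $R$ is $\B_n(M)=M\wot\oA^{\ot n}$, with differential
\begin{align*}
 b(u\wot a_1\ot\cdots\ot a_n)={}&ua_1\wot a_2\ot\cdots\ot a_n
 +\sum_{i=1}^{n-1}(-1)^iu\wot a_1\ot\cdots\ot a_ia_{i+1}\ot\cdots\ot a_n\\
 &+(-1)^na_nu\wot a_1\ot\cdots\ot a_{n-1}.
\end{align*}
Both are graded by total weight, $C_n$ having weight $n$. Their summands of weight $m$ are denoted by $\K_\ast(M,m)$ and $\B_\ast(M,m)$.

Let $\iota:C_n\to\oA^{\ot n}$ be the iterated comultiplication $C_n\to C_1^{\ot n}$ followed by $\theta^{\ot n}$. By \eqref{eq:pair}, the multiplication of two adjacent factors vanishes on its image. Hence $\iota$ induces a morphism of complexes $\iota_M:\K_\ast(M)\to\B_\ast(M)$.
\end{fact}

\begin{fact}[The defect of a pair.]\label{fa:defect}
Let $\Omega_n=\oA^{\ot n}$ be the bar complex, whose differential is the alternating sum of the inner multiplications. Its homology is $\tor^A_\ast(R,R)$. Regarding $C_\ast$ as a complex with zero differential, we get a chain map $\iota:C_\ast\to\Omega_\ast$. Let $D_\ast(m)$ be the part of weight $m$ of its mapping cone, and put
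\[
 N_n(m)=\h_{n+1}(D_\ast(m)).
\]
These bimodules vanish if $m=0$ or $n<0$. For $m\geq n+2$ we have $N_n(m)=\tor_{n+1}^A(R,R)_m$. The only other ones which may be nonzero are $N_{m-1}(m)$ and $N_m(m)$, the cokernel and the kernel of $C_m\to\tor^A_m(R,R)_m$.
\end{fact}

\begin{lemma}\label{le:filtration}
Let $M$ be a graded $A$-bimodule whose components $M^j$ are flat $R$-bimodules. Suppose that $N_{n-1}(j)=N_n(j)=0$ for all $j<m$. Then the projection $M\to M^0$ induces an isomorphism
\[
 \h_{n+1}(\Cone\iota_M)_m\cong M^0\wot N_n(m).
\]
\end{lemma}

\begin{proof}
Filter the weight $m$ part of the cone by the sub-bimodules $M^{\geq j}$. Every term of the differential in which $\oA$ acts on $M$ raises the degree in $M$. So the filtration is finite, with quotients $M^j\wot D_\ast(m-j)$ for $0\leq j\leq m$. By flatness and the hypothesis, the quotients with $j\geq1$ have no homology in degrees $n$ and $n+1$. The same is then true of the subcomplex corresponding to $M^{\geq1}$, and the long exact sequence gives the result.
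\end{proof}

\begin{proposition}\label{pr:corner}
If $(A,C)$ is Koszul below $(n,m)$, then $N_i(j)=0$ for $(i,j)<(n,m)$ and
\[
 \h_n(\K^r_\ast(m))\cong N_n(m).
\]
If $A$ is also flat as a right $R$-module, the same holds with $\K^l_\ast$ in place of $\K^r_\ast$, both in the hypothesis and in the conclusion. In this case the two complexes define the same critical bidegrees.
\end{proposition}

\begin{proof}
Let $M=A\ot_\bK R$, with $\oA$ acting as zero on the right. Then $M^j\wot V\cong V\ot A^j$, so $M^j$ is flat. Up to signs, $\K_\ast(M,m)$ is $\K^r_\ast(m)$. The complex $\B_\ast(M)$ is the right bar resolution of $R$, which is exact in positive weights. Hence $\h_n(\K^r_\ast(m))\cong\h_{n+1}(\Cone\iota_M)_m$. We argue by induction on $n+m$. The induction hypothesis gives $N_i(j)=0$ for $(i,j)<(n,m)$, and then Lemma \ref{le:filtration} gives the isomorphism. For $\K^l_\ast$ one uses $M=R\ot_\bK A$. In both cases the critical bidegrees are the minimal ones in which $N$ is nonzero.
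\end{proof}

\begin{fact}[Links and rotations.]\label{fa:links}
Fix an $R$-bimodule $X$. A \emph{link} on a bimodule $U$ is a bimodule map $\varphi_U:X\ot U\to U\ot X$. A morphism of linked bimodules is a bimodule map commuting with the links. The bimodule $R$ carries the canonical link, and a tensor product $U\ot V$ of linked bimodules carries the link $(\Id_U\ot\varphi_V)\circ(\varphi_U\ot\Id_V)$.

If $U$ is linked and $V$ is any bimodule, then $\varphi_U$ followed by a cyclic permutation defines the \emph{rotation}
\[
 \rho_{U,V}:X\wot(U\ot V)\longrightarrow X\wot(V\ot U).
\]
It is natural in $V$, and natural in $U$ for morphisms of linked bimodules. Rotating $U$ and then $U'$ is the same as rotating $U\ot U'$. The \emph{full rotation} is the endomorphism $T=T_U=\rho_{U,R}$ of $X\wot U$. If $U$ and $V$ are both linked, then $T_{U\ot V}=\rho_{V,U}\circ\rho_{U,V}$, and therefore
\begin{equation}\label{eq:rot}
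 \rho_{U,V}\circ T_{U\ot V}=T_{V\ot U}\circ\rho_{U,V}.
\end{equation}
\end{fact}

\begin{fact}[Induced bimodules.]\label{fa:induced}
A graded $A$-bimodule $M$ is \emph{induced} from $X=M^0$ if the left action $A\ot X\to M$ is bijective. The right action then defines links $X\ot A^j\to M^j\cong A^j\ot X$. By associativity, the multiplication of $A$ is a morphism of linked bimodules. Moving the factor $A$ cyclically to the last position, we identify
\[
 \K_n(M)=X\wot(C_n\ot A),\qquad \B_n(M)=X\wot(\oA^{\ot n}\ot A).
\]
In particular, the full rotation $T$ acts on $\B_\ast(M)$. Since $M^j\wot V\cong X\wot(V\ot A^j)$, all the $M^j$ are flat if $X$ is so.

Let $M_t$ be $M[t]$ with the left action of $M$ and the right action $u\cdot a=t^jua$, for $a\in A^j$. The indeterminate $t$ has weight zero. For $\lambda\in\bK$ put $M_\lambda=M_t/(t-\lambda)M_t$. Thus $\K_\ast(M_t)$ is $\K_\ast(M)[t]$ with differential $td'+(-1)^nd''$.
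\end{fact}

\begin{proposition}\label{pr:homotopy}
Let $M$ be an induced bimodule and let $m\geq1$. Then $T$ is a chain endomorphism of $\B_\ast(M_t,m)$, and $1-t^mT$ is null homotopic by a $\bK[t]$-linear homotopy.
\end{proposition}

\begin{proof}
Let $P_s$ be the part of weight $m$ of $(X\wot\oA^{\ot s})[t]$; note that $P_0=0$. Let $\tau:P_s\to P_s$ be the rotation of the first factor $\oA$, multiplied by $t^j$ when this factor lies in $A^j$. Then $\tau^s=t^mT$.

For $s\geq2$ and $1\leq i\leq s-1$, let $\mu_i:P_s\to P_{s-1}$ multiply the factors $i$ and $i+1$, and set $\mu_0=\mu_{s-1}\tau$. We have $\mu_i\tau=\tau\mu_{i+1}$ for $0\leq i\leq s-2$. For $i\geq1$ this is the naturality of $\rho_{U,V}$ in $V$. For $i=0$ it reads $\mu_{s-1}\tau^2=\tau\mu_1$, and it holds because the multiplication is a morphism of linked bimodules. With $\delta_i=(-1)^i\mu_i$, and $\sigma=(-1)^{s-1}\tau$ on $P_s$, these relations become
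\[
 \delta_i\sigma=\sigma\delta_{i+1}\quad(0\leq i\leq s-2),\qquad \delta_{s-1}\sigma=\delta_0,\qquad\sigma^s=t^mT.
\]
Define on $P_s$ the operators
\[
 b_0=\sum_{i=0}^{s-1}\delta_i,\qquad b_1=\sum_{i=1}^{s-1}\delta_i,\qquad \nu=\sum_{j=0}^{s-1}\sigma^j,
\]
where $b_0=b_1=0$ for $s=1$. Let $1\leq i\leq s-1$ and $0\leq j\leq s-1$. Then $\delta_i\sigma^j$ equals $\sigma^j\delta_{i+j}$ if $i+j<s$, and $\sigma^{j-1}\delta_{i+j-s}$ otherwise. The first case produces once each $\sigma^a\delta_l$ with $0\leq a<l\leq s-1$. The second produces once each $\sigma^a\delta_l$ with $0\leq l\leq a\leq s-2$. Consequently
\begin{equation}\label{eq:norm}
 b_1\nu=\nu b_0,\qquad (1-\sigma)\nu=\nu(1-\sigma)=1-t^mT.
\end{equation}

Splitting the last factor as $A=R\oplus\oA$ gives $\B_n(M_t,m)=P_n\oplus P_{n+1}$. For $p\in P_s$, write $p'$ for its copy in $\B_s$ and $p''$ for its copy in $\B_{s-1}$. The formula for $b$ in \S\ref{fa:KB} becomes
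\[
 b(p')=(b_1p)'+(-1)^s\big((1-\sigma)p\big)'',\qquad b(p'')=(b_0p)''.
\]
Set $h(p')=0$ and $h(p'')=(-1)^s(\nu p)'$. Then
\begin{align*}
 (bh+hb)(p')&=\big(\nu(1-\sigma)p\big)',\\
 (bh+hb)(p'')&=(-1)^s\big((b_1\nu-\nu b_0)p\big)'+\big((1-\sigma)\nu p\big)''.
\end{align*}
By \eqref{eq:norm}, $bh+hb=1-t^mT$. In particular $t^mT$ commutes with $b$. So does $T$, since multiplication by $t$ is injective.
\end{proof}

\section{A characterization of Koszul pairs}

We now show that no specialization of $t$, and no passage to a later page of a Bockstein spectral sequence, can hide a failure of Koszulity.

\begin{fact}[The pages $E^r$.]\label{fa:pages}
Fix an induced bimodule $M$, a weight $m\geq1$ and $\lambda\in\bK$. Put $\ve=t-\lambda$ and $H_n=\h_n(\K_\ast(M_t,m))$. The short exact sequence
\[
 0\longrightarrow\K_\ast(M_t,m)\overset{\ve}{\longrightarrow}\K_\ast(M_t,m)\longrightarrow\K_\ast(M_\lambda,m)\longrightarrow0
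\]
defines an exact couple. We denote the pages of its spectral sequence by $E^r_n(M,m,\lambda)$, for $r\geq1$; see \cite[\S5.9]{We}. The first page is $\h_\ast(\K_\ast(M_\lambda,m))$. The differential of $\K_\ast(M_t)$ is that of $\K_\ast(M_\lambda)$ plus $\ve d'$, so the differential of the first page is induced by $d'$. The derived couples give exact sequences
\begin{equation}\label{eq:pages}
 0\longrightarrow \ve^{r-1}H_n/\ve^rH_n\longrightarrow E^r_n(M,m,\lambda)\longrightarrow
 \Ker\big(\ve:\ve^{r-1}H_{n-1}\to \ve^{r-1}H_{n-1}\big)\longrightarrow0 .
\end{equation}
\end{fact}

\begin{definition}\label{de:test}
A \emph{test bimodule} for $(A,C)$ is a bimodule $M$, induced from a faithfully flat $R$-bimodule $X$, which satisfies at least one of the following conditions.
\begin{enumerate}
\item[(a)] The bimodules $C_n$ admit links, canonical for $n=0$, such that $\theta$ and all the $\Delta_{p,q}$ are morphisms of linked bimodules.
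\item[(b)] The ring $\bK$ is a field and the spaces $\K_n(M,m)$ are finite dimensional.
\end{enumerate}
\end{definition}

For example, $A\ot_\bK R$ with trivial right action is a test bimodule: the links on $C_n$ may be taken to be zero for $n>0$. If $R=\bK$ is a field, then $A$ is a test bimodule, with the canonical links, and $T$ is the identity.

\begin{proposition}\label{pr:sequence}
Let $M$ be induced from a flat bimodule $X$. Suppose that $(A,C)$ is Koszul below $(n,m)$, and let $Y=X\wot N_n(m)$. Then there is an exact sequence of $\bK[t]$-modules
\begin{equation}\label{eq:sequence}
 0\longrightarrow Y[t]\longrightarrow\h_n(\K_\ast(M_t,m))\overset{\iota}{\longrightarrow}\h_n(\B_\ast(M_t,m)).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{pr:corner} we may apply Lemma \ref{le:filtration} to $M_t$. It identifies $\h_{n+1}(\Cone\iota_{M_t})_m$ with $Y[t]$, compatibly with the action of $t$. In view of the long exact sequence of the cone, it remains to see that the map from $G=\h_{n+1}(\B_\ast(M_t,m))$ to $Y[t]$ is zero. By Proposition \ref{pr:homotopy}, $z=t^mTz$ for all $z\in G$, so $G=t^mG$. The image of $G$ thus lies in $\bigcap_{j}t^jY[t]=0$.
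\end{proof}

\begin{theorem}\label{thm:nonvanishing}
If $(n,m)$ is a critical bidegree of $(A,C)$, then $E^r_n(M,m,\lambda)\neq0$ for every test bimodule $M$, every $\lambda\in\bK$ and every $r\geq1$.
\end{theorem}

\begin{proof}
Let $H=\h_n(\K_\ast(M_t,m))$. By Proposition \ref{pr:corner} we have $N_n(m)\neq0$. As $X$ is faithfully flat, the module $Y$ in \eqref{eq:sequence} is nonzero. We claim that $H$ has a nonzero quotient $Q$ which embeds in $Y[t]$.

In case (b), $H$ is finitely generated over the principal ideal domain $\bK[t]$. It has positive rank by \eqref{eq:sequence}, so we may take $Q=\bK[t]$.

In case (a), the full rotation acts on $\K_n(M)=X\wot(C_n\ot A)$. It commutes with $\iota_M$ and with $d''$, since these are induced by morphisms of linked bimodules. The map $d'$ is the composite of $(\theta\ot\Id)\circ\Delta_{1,n-1}$, a rotation and the multiplication of $A$. Hence $T$ commutes with $d'$ too, by \eqref{eq:rot}. Thus $f=1-t^mT$ is a $\bK[t]$-linear endomorphism of $H$, and $\iota\circ f=0$ by Proposition \ref{pr:homotopy}. It follows that $Q=f(H)$ is contained in $Y[t]$. The submodule $Y[t]=\Ker\iota$ is stable under $T$, so $f(y)\equiv y$ modulo $tY[t]$ for $y\in Y$. Therefore $Q\neq0$, and the claim is proved.

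Suppose that $E^r_n(M,m,\lambda)=0$. By \eqref{eq:pages} we get $\ve^{r-1}H=\ve^rH$, whence $\ve^{r-1}Q=\ve^rQ$. Multiplication by the monic polynomial $\ve$ raises the degree of every nonzero element of $Y[t]$ by one. In particular it is injective, so $Q=\ve Q$. But a nonzero element of $Q$ of least degree does not lie in $\ve Q$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(A,C)$ be an almost-Koszul pair over a ring $R$, with $A$ flat as a left $R$-module. The following conditions are equivalent.
\begin{enumerate}
\item The pair $(A,C)$ is Koszul.
\item The complex $\K_\ast(M_\lambda,m)$ is exact whenever $M$ is induced from a flat bimodule, $m\geq1$, and $1-\lambda^mT$ is bijective on $\B_\ast(M,m)$.
\item There is a test bimodule $M$ such that $\K_\ast(M)$ is exact in positive weights.
\item For each bidegree $(n,m)$ there are a test bimodule $M$, a scalar $\lambda\in\bK$ and an integer $r\geq 1$ such that $E^r_n(M,m,\lambda)=0$.
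\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Proposition \ref{pr:corner} all the $N_n(m)$ vanish, so $\iota_{M_\lambda}$ is a quasi-isomorphism by Lemma \ref{le:filtration}. Under the hypothesis of (2), Proposition \ref{pr:homotopy} shows that $\B_\ast(M_\lambda,m)$ has a null homotopic automorphism. It is therefore exact, and (2) follows.

To deduce (3) from (2), take $\lambda=1$ and $M=A\ot_\bK R$ with trivial right action, for which $T=0$ in positive weights. Condition (3) gives (4) with $\lambda=1$ and $r=1$. Finally, by Theorem \ref{thm:nonvanishing}, condition (4) excludes all critical bidegrees.
\end{proof}

Let $R$ be semisimple and let $A=T_R(V)/(W)$ be a quadratic ring. Its \emph{canonical pair} is formed with the coring
\begin{equation}\label{eq:canonical}
 C_n=\bigcap_{i+j=n-2}V^{\ot i}\ot W\ot V^{\ot j}\subseteq V^{\ot n},
\end{equation}
where $C_0=R$, $C_1=V$ and $\theta=\Id_V$. The ring $A$ is Koszul if and only if this pair is Koszul \cite{BGS,JLS}.

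\begin{corollary}\label{co:quadratic}
Let $A$ be a quadratic ring over a semisimple ring $R$, and let $M$ be any graded $A$-bimodule induced from a faithfully flat $R$-bimodule $X$. If the complex $\K_\ast(M)$ of the canonical pair is exact in positive weights, then $A$ is Koszul.
\end{corollary}

\begin{proof}
The bimodule $C_n$ is the common kernel of the multiplications of adjacent factors of $V^{\ot n}$. These are morphisms of linked bimodules, and $X$ is flat as a left and as a right $R$-module. Hence the link of $V^{\ot n}$ restricts to $C_n$, and condition (a) holds.
\end{proof}

\begin{remark}
For an arbitrary coring $C$ and infinite dimensional coefficients, we do not know whether the alternative (a) or (b) in Definition \ref{de:test} is needed. The other two requirements of that definition are discussed in \S\ref{fa:faithful} and \S\ref{fa:ttp}.
\end{remark}

\section{Higher Koszul homology}

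In this section $R=\bK$ is a field and $M=A$. No finiteness assumption is made on $A$ or $C$.

\begin{fact}[The pencil of a pair.]\label{fa:pencil}
The complex $\K_\ast(A_\lambda)$ is $A\ot C_\ast$ with differential $\lambda d'+(-1)^nd''$. Here $d'=d^l$, while $d''$ becomes $d^r$ after interchanging the two factors. So $\K^r_\ast$ and $\K^l_\ast$ are the members $\lambda=0$ and $\lambda=\infty$ of one pencil of complexes.

Let $e(m,\lambda)\geq0$ be the multiplicity of $\lambda$ as a root of $t^m-1$. Thus $e(m,1)=1$ in characteristic zero. In characteristic $p$, the number $e(m,1)$ is the largest power of $p$ dividing $m$.
\end{fact}

\begin{theorem}\label{thm:dimension}
If $(A,C)$ is Koszul below $(n,m)$, then for all $\lambda\in\bK$ and all $r>e(m,\lambda)$ we have
\[
 \dim E^r_n(A,m,\lambda)=\dim N_n(m)=\dim\h_n(\K^l_\ast(m))=\dim\h_n(\K^r_\ast(m)).
\]
\end{theorem}

\begin{proof}
The last two equalities follow from Proposition \ref{pr:corner}. Put $N=N_n(m)$ and $f=1-t^m$, and keep the notation of \S\ref{fa:pages}. Write $f=\ve^{e(m,\lambda)}g$ with $g(\lambda)\neq0$. If a $\bK[t]$-module $F$ is killed by $f$, then $\ve^{r-1}F$ is killed by $g$, so $\ve$ acts bijectively on $\ve^{r-1}F$.

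Since $T$ is the identity, $f$ kills the homology of $\B_\ast(A_t,m)$. If $n\geq1$, apply Proposition \ref{pr:sequence} in bidegree $(n-1,m)$, where $Y=0$. We get $fH_{n-1}=0$, which is also true for $n=0$. Hence the last term of \eqref{eq:pages} vanishes.

The same proposition, in bidegree $(n,m)$, shows that $Q=fH_n$ satisfies $fN[t]\subseteq Q\subseteq N[t]$. So $Q$ is a free $\bK[t]$-module of rank $\dim N$. The surjection $f:H_n\to Q$ therefore splits, and $H_n\cong Q\oplus F$ with $fF=0$. We conclude that
\[
 E^r_n(A,m,\lambda)\cong\ve^{r-1}H_n/\ve^rH_n\cong\ve^{r-1}Q/\ve^rQ,
\]
and the last space has dimension $\dim N$.
\end{proof}

\begin{corollary}\label{co:pencil}
The following conditions are equivalent.
\begin{enumerate}
\item The pair $(A,C)$ is Koszul.
\item For every $m\geq1$ there is $\lambda\in\bK$ such that $\K_\ast(A_\lambda,m)$ is exact.
\item The complex $\K_\ast(A_\lambda,m)$ is exact whenever $\lambda^m\neq1$.
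\item For every $m\geq1$, the page $E^r_\ast(A,m,1)$ with $r=e(m,1)+1$ is zero.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:dimension}, (1) implies (3) and (4). Taking $\lambda=0$, we see that (3) implies (2). Each of (2) and (4) implies (1), by Theorem \ref{thm:main}.
\end{proof}

\begin{fact}[Higher Koszul homology as a second page.]
Let $A=T(V)/(W)$ be a quadratic algebra, with the coring \eqref{eq:canonical}. The homology of $\K_\ast(A)$ is the Koszul homology $\hk_\ast(A)$ of \cite{BLS}. The cap product with the class of the Euler derivation is a differential on $\hk_\ast(A)$, induced in degree $n$ by $(-1)^{n-1}d''$. By definition, its homology is $\hk^{hi}_\ast(A)$. On the cycles of $\K_n(A)$ we have $(-1)^{n-1}d''=d'$. Comparing with \S\ref{fa:pages}, we obtain
\begin{equation}\label{eq:higher}
 \hk^{hi}_n(A)_m=E^2_n(A,m,1)\qquad(m\geq1).
\end{equation}
In weight zero, higher Koszul homology is $\bK$, placed in degree zero.

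For a quadratic algebra, $\K^l_\ast(m)$ is exact in degrees $0$ and $1$, and $C_m=\tor^A_m(\bK,\bK)_m$; see \cite[Chapters 1 and 2]{PP}. By \S\ref{fa:defect}, every critical bidegree thus satisfies $2\leq n\leq m-2$, and $N_n(m)=\tor^A_{n+1}(\bK,\bK)_m$.
\end{fact}

\begin{theorem}\label{thm:BLS}
Let $A$ be a quadratic algebra over a field $\bK$.
\begin{enumerate}
\item If $\hk^{hi}_n(A)=0$ for $2\leq n\leq q$, then the complexes $\K^l_\ast(m)$, $m\geq1$, are exact in degrees at most $q$. In particular, if $\hk_n^{hi}(A)=0$ for all $n\geq2$, then $A$ is Koszul.
\item Let $\operatorname{char}\bK=0$. Then $A$ is Koszul if and only if $\hk^{hi}_0(A)\cong\bK$ and $\hk^{hi}_n(A)=0$ for $n>0$. More precisely, the minimal bidegrees $(n,m)$ with $\hk^{hi}_n(A)_m\neq0$ are the critical ones, and for them
\[
 \dim\hk^{hi}_n(A)_m=\dim\h_n(\K^l_\ast(m))=\dim\tor^A_{n+1}(\bK,\bK)_m.
\]
\item Let $\operatorname{char}\bK=p>0$. Then $A$ is Koszul if and only if $E^{p^a+1}_\ast(A,m,1)=0$ for all $m\geq1$, where $p^a$ is the largest power of $p$ dividing $m$.
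\end{enumerate}
\end{theorem}

\begin{proof}
If some $\K^l_\ast(m)$ has homology in a degree at most $q$, then there is a critical bidegree $(n,m')$ with $2\leq n\leq q$. By Theorem \ref{thm:nonvanishing} and \eqref{eq:higher}, $\hk^{hi}_n(A)_{m'}\neq0$. This proves (1).

In characteristic zero, Theorem \ref{thm:dimension} applies with $\lambda=1$ and $r=2$. It gives the displayed equalities in the critical bidegrees. It also shows that higher Koszul homology vanishes in every bidegree which is not greater than or equal to a critical one. This proves (2). Assertion (3) is contained in Corollary \ref{co:pencil}.
\end{proof}

\section{Examples and counterexamples}

In this section we show that the natural strengthenings of our results are false. Except in \S\ref{fa:faithful}, $R=\bK$ is a field and quadratic algebras are equipped with their canonical pairs.

\begin{fact}[Free algebras.]\label{fa:free}
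Let $A$ be the free algebra on $V=\bK x\oplus\bK y$, which is Koszul. The complex $\K_\ast(A_t,m)$ is concentrated in degrees $1$ and $0$, where it is the map
\[
 (A^{m-1}\ot V)[t]\longrightarrow A^m[t],\qquad a\ot v\longmapsto t\,av-va.
\]
Hence $H_1=0$, and $H_0$ is $V^{\ot m}$ with $t$ acting by a cyclic permutation of the factors. The $m$ cyclic permutations of $x^{m-1}y$ span a direct summand isomorphic to $\bK[t]/(t^m-1)$. By \eqref{eq:pages}, both $E^r_0(A,m,\lambda)$ and $E^r_1(A,m,\lambda)$ are nonzero for $1\leq r\leq e(m,\lambda)$.

So the bound on $r$ in Theorem \ref{thm:dimension} is optimal for all $m$ and $\lambda$, as is the page in Theorem \ref{thm:BLS}(3). In characteristic $p$ we have $e(p,1)=p\geq2$, and therefore $\hk^{hi}_1(A)_p\neq0$. Thus the ``only if'' part of \cite[Conjecture 6.5]{BLS} fails in every positive characteristic.
\end{fact}

\begin{fact}[A finite dimensional example.]\label{fa:S}
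We shall use the well-known non-Koszul algebra $S=\bK\langle x,y\rangle/(x^2-y^2,\,xy)$. Let $U=S^1$, and let $Z\subseteq U\ot U$ be the space of relations. Both $Z$ and $S^2$ have dimension two. In $S$ we have
\[
 y^2x=x^3=xy^2=0,\qquad yx^2=y^3=x^2y=0,
\]
and every other monomial of degree three contains $xy$. So $S^3=0$, that is, $U\ot Z+Z\ot U=U^{\ot3}$. Counting dimensions, we get $(U\ot Z)\cap(Z\ot U)=0$. The canonical coring of $S$ is therefore $\bK\oplus U\oplus Z$.

All the complexes $\K_\ast(S_\lambda)$ vanish in weights greater than four. In weight four they reduce to the nonzero space $S^2\ot Z$, in degree two. In particular, exactness in all sufficiently large weights does not imply Koszulity.
\end{fact}

\begin{theorem}\label{thm:counter}
Let $A=\bK\langle x,y,z\rangle/(x^2-y^2,\,xy,\,xz,\,yz)$, over any field. Then $\hk^{hi}_2(A)$ is finite dimensional and $\hk^{hi}_3(A)=0$, whereas the left Koszul complex of $A$ has infinite dimensional homology in both degrees $2$ and $3$. Hence \cite[Conjecture 6.6]{BLS} is false.
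\end{theorem}

\begin{proof}
The algebra $A$ is the quotient of the free product of $\bK[z]$ and $S$ by the relations $\overline{S}z=0$. So $A=\bigoplus_{i\geq0}z^iS$, each summand being a copy of $S$. In a relation of $A$ the letter $z$ occurs only in the last position, and the same is then true for the elements of $C_n$. Omitting tensor signs, we find
\[
 C_1=U\oplus\bK z,\qquad C_2=Z\oplus Uz,\qquad C_3=Zz,\qquad C_n=0\quad(n\geq4).
\]
Since $S^2U=0$, the spaces $z^iS^2\ot Z$ and $z^iS^2\ot Zz$ consist of cycles for $d^l$. There are no boundaries in degree three, and the boundaries in degree two lie in $A\ot Uz$. Thus the left Koszul complex has infinite dimensional homology in both degrees.

The complex $\K_\ast(A)$ is the direct sum of its parts $L_\ast(i,j)$ of degree $i$ in $z$ and total degree $j$ in $x$ and $y$. The parts with $i=0$ form $\K_\ast(S)$, and those with $j=0$ are concentrated in degrees $0$ and $1$. Let $i,j\geq1$. Then $L_\ast(i,j)=L'\oplus L''$, where $L'$ is spanned by the elements $z^{i-1}s\ot cz$ and $L''$ by the elements $z^is\ot c$. Here $s\in S$ and $c\in\bK\oplus U\oplus Z$ are homogeneous, of total degree $j$. Clearly $L''$ is a subcomplex.

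Consider the component $L'\to L''$ of the differential. The map $d''$ contributes $z^{i-1}s\ot cz\mapsto\pm z^is\ot c$. The map $d'$ can contribute only when $c$ has degree zero. In that case $s\in S^j$, and the contribution is a multiple of $z^{i-1}sz\ot 1=0$. So this component is bijective, and $L_\ast(i,j)$ is exact, being the cone of an isomorphism.

It follows that $\hk_n(A)=\hk_n(S)$ for $n\geq2$. This space is finite dimensional for $n=2$ and zero for $n=3$. Since $\hk^{hi}_n(A)$ is a subquotient of it, the proof is complete.
\end{proof}

Thus the equality of dimensions in Theorem \ref{thm:BLS}(2) does not extend even to the whole of the first nonvanishing homological degree.

\begin{fact}[Faithfulness is necessary.]\label{fa:faithful}
Let $R$ be arbitrary, and suppose that $X\wot N=0$ for some bimodule $N\neq0$. Take $A=R$, and let $C=R\oplus N$ with $N$ in degree two and $\Delta_{1,1}=0$. For $M=X$ the complex $\K_\ast(M)$ is zero in positive weights. However, $\K^r_\ast(2)$ reduces to $N$, so the pair is not Koszul.

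The same obstruction occurs for quadratic quiver algebras, whose Koszul calculus is developed in \cite{BT}. Consider the quiver with vertices $0,\dots,4$ and two arrows $x,y$ from each vertex $i<4$ to $i+1$, with the relations of $S$. In weight four its Koszul complex is that of $S$, so the algebra is not Koszul. As there are no oriented cycles, $A\wot C$ vanishes in positive weights. Over $R=\bK^5$, the bimodule $A$ must therefore be replaced by a test bimodule.
\end{fact}

\begin{fact}[Bimodules which are not induced.]\label{fa:ttp}
One might hope that Corollary \ref{co:quadratic} holds for every nonzero graded bimodule. Twisted tensor products show that it does not. By \cite[Theorem 4.18]{JLS}, an invertible twisting map which preserves both gradings yields a Koszul product of Koszul rings. For twisting maps preserving only the total degree, Conner and Goetz \cite[Section 5]{CG} found a counterexample. Over $\bK=\mathbb{C}$, it is a quadratic algebra $F$ which is not Koszul, with graded subalgebras $F'\cong\bK[x,y]$ and $F''\cong\bK[z]$ such that the multiplication $F'\ot F''\to F$ is bijective.

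Let $A$, $A'$ and $A''$ be the quadratic duals of $F$, $F'$ and $F''$. Their canonical corings $C$, $C'$ and $C''$ are the graded duals of the latter algebras. Thus $A$ is not Koszul, $C\cong C'\ot C''$ as graded spaces, and the inclusions induce algebra maps $A\to A'$ and $A\to A''$. Let $M=A''\ot A'$, where $A$ acts on the left through $A''$ and on the right through $A'$.

Choose a basis $\{\xi_i\}$ of $F^1$ which is the union of bases of $F'^{\,1}$ and $F''^{\,1}$, and let $\{v_i\}$ be the dual basis of $A^1$. For $u\in M$ and $c\in C_n$ we have
\[
 d'(u\ot c)=\sum_iuv_i\ot c(\xi_i\,\cdot\,),\qquad d''(u\ot c)=\sum_iv_iu\ot c(\,\cdot\,\xi_i).
\]
Only the $\xi_i\in F'$ contribute to the first sum, and only the $\xi_i\in F''$ to the second. Left multiplication by $F'$ and right multiplication by $F''$ act on separate factors of $F=F'\ot F''$. Hence, up to signs, $\K_\ast(M)$ is the tensor product of the left Koszul complex $A'\ot C'_\ast$ and the right Koszul complex $C''_\ast\ot A''$. Since $A'$ and $A''$ are Koszul, $\K_\ast(M)$ is exact in positive weights, although $A$ is not Koszul and $M^0=\bK$.
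\end{fact}

\end{document}
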